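\documentclass[reqno,11pt]{article}
\usepackage{geometry,amsmath,amsthm,amssymb,mathtools}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\dv}{\mathrm{div}\,}
\newcommand{\curl}{\mathrm{curl}\,}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ddt}{\frac{\dd}{\dd t}}
\newcommand{\lec}{\lesssim}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}

\title{On the global regularity of axially-symmetric solutions to the chemotaxis--Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study axisymmetric solutions of the chemotaxis--Navier--Stokes system with oxygen consumption in $\R^3$. We prove that solutions without swirl are globally regular for data of any size, with linear diffusion and no logistic damping. If swirl is present, we show that a singularity at time $T$ forces $v_\varphi/r^{3/2}\notin L^2(\R^3\times(0,T))$. The proof rests on two order-reduction estimates, which use the maximum principle for the oxygen. The first leads to a scale-invariant bound on the velocity. The second turns that bound into a subcritical bound on the oxygen gradient.
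\end{abstract}

\noindent{\bf keywords:} chemotaxis--Navier--Stokes equations, axially-symmetric solutions, global regularity

\section{Introduction}

The subject of this paper is the system
\begin{equation}\label{cns}
\begin{split}
\p_t n+v\cdot\nabla n-\Delta n&=-\dv(n\nabla c),\\
\p_t c+v\cdot\nabla c-\Delta c&=-nc,\\
\p_t v+(v\cdot\nabla)v-\Delta v+\nabla p&=-n\,e_z,\qquad \dv v=0\qquad\text{in }\R^3\times(0,T).
\end{split}
\end{equation}
It is the standard form of the model of Tuval et al.\ \cite{Tu} for bacteria of density $n$ that consume oxygen of concentration $c$, swim up its gradient, and drive a fluid of velocity $v$ and pressure $p$ by their weight. Arbitrary positive constants in front of the three right-hand sides can be removed by rescaling.

We work in cylindrical coordinates $(r,\varphi,z)$, and we call $(n,c,v)$ \emph{axisymmetric} if $n$, $c$, $v_r$, $v_\varphi$, $v_z$ do not depend on $\varphi$. The initial data are assumed to be axisymmetric, with
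\begin{equation}\label{data}
\begin{gathered}
n_0\in L^1\cap H^2,\quad c_0\in H^3,\quad v_0\in H^2,\\
n_0,c_0\geq0,\quad \nabla\sqrt{c_0}\in L^2,\quad \dv v_0=0 .
\end{gathered}
\end{equation}
A \emph{regular solution} on $(0,T)$ is a solution in $C([0,T);H^2\times H^3\times H^2)$ with such data. It is smooth for $t>0$, see Section~\ref{sec_not}.

We set $\omega\coloneqq\curl v$ and
\[
b\coloneqq v_re_r+v_ze_z,\qquad L\coloneqq\p_t+b\cdot\nabla-\Delta,\qquad \Gamma\coloneqq\frac{\omega_\varphi}r,\qquad h\coloneqq\frac{v_\varphi}{\sqrt r}.
\]
Then $\dv b=0$, and \eqref{cns} gives
\begin{gather}
Ln=-\dv(n\nabla c),\qquad Lc=-nc,\label{nc}\\
Lv_\varphi+\frac{v_\varphi}{r^2}=-\frac{v_r}rv_\varphi,\label{vphi}\\
L\Gamma-\frac2r\p_r\Gamma=\frac2r\,h\,\p_zh+\frac1r\p_rn.\label{Gamma}
\end{gather}
Following Hmidi and Rousset \cite{HR}, we remove the singular term $\p_rn/r$ by passing to $\Theta\coloneqq\Gamma+n/2$, which solves
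\begin{equation}\label{Theta}
L\Theta-\frac2r\p_r\Theta=g,\qquad\text{where}\quad g\coloneqq\frac2r\,h\,\p_zh-\frac12\dv(n\nabla c).
\end{equation}

For $n=0$, flows without swirl ($v_\varphi=0$) are globally regular by the classical results of Ladyzhenskaya \cite{L} and Ukhovskii and Yudovich \cite{UY}. It is natural to ask whether this survives the coupling in \eqref{cns}. Large solutions of \eqref{cns} are known to be smooth in two dimensions \cite{W1}. In three dimensions there are global weak solutions \cite{W2} and global smooth solutions under smallness assumptions \cite{DLM}. We refer to \cite{CY} for partial regularity and to the survey \cite{LW} for further results. In the axisymmetric class without swirl, Zhang and Zheng \cite{ZZ} obtained global well-posedness after adding a logistic damping term to the equation for $n$. To our knowledge the undamped case has remained open.

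Even without the fluid, regularity in three dimensions was long known only for small $\|c_0\|_\infty$, see \cite{T}. Shi, Wang and Yang recently removed this restriction, for the Stokes version of \eqref{cns} in $\R^3$ \cite{SWY1} and for the fluid-free system in bounded domains \cite{SWY2}. These are the closest results to ours. They do not cover the convection term $(v\cdot\nabla)v$, for which the energy bound is supercritical.

Our estimates have a parallel in the work of O\.za\'nski and Zaj\c{a}czkowski \cite{OZ} on the axisymmetric Navier--Stokes equations. They use the scale-invariant maximum principle for $rv_\varphi$ to bound nonlinear terms by a lower power of the controlling norm than their degree suggests, and they call such bounds \emph{order-reduction estimates}. The oxygen also obeys a scale-invariant maximum principle,
\begin{equation}\label{max}
0\leq c\leq M\coloneqq\|c_0\|_\infty,
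\end{equation}
and we use it for the same purpose.

\begin{theorem}[Order-reduction estimates]\label{T1}
Let $(n,c,v)$ be a regular solution on $(0,T)$, where $T<\infty$. Then
\begin{equation}\label{est1}
\int_0^T\!\!\int_{\R^3}|\dv(n\nabla c)|<\infty .
\end{equation}
If in addition
\begin{equation}\label{drift}
b\in L^5(\R^3\times(T/2,T)),\qquad \nabla b\in L^{5/2}(\R^3\times(T/2,T)),
\end{equation}
then there are $t_*<T$ and $C>0$ such that
\begin{equation}\label{est2}
\int_{B_\rho(x)}|\nabla c(t)|^2\leq C\rho^{3/2}\qquad\text{for all }x\in\R^3,\ \rho>0,\ t\in[t_*,T).
\end{equation}
\end{theorem}

Estimate \eqref{est1} bounds the chemotactic term linearly by the entropy dissipation. Estimate \eqref{est2} is subcritical, as the scale-invariant exponent is $1$. Its proof involves a scaled quantity $X$ that is linear in $n$ and quadratic in $\nabla c$. The flux $n\nabla c$ has order $3/2$ in $X$, but we bound it by a small multiple of $X$ on most scales.

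Like \cite{SWY2}, we use a local entropy inequality for a normalized density and the flatness of the rescaled signal. Here the drift is only known to lie in the scale-invariant class \eqref{drift}, and we obtain flatness by counting scales. Our main result is the following.

\begin{theorem}[Global regularity]\label{T2}
Let $(n_0,c_0,v_0)$ be axisymmetric, satisfy \eqref{data}, and have no swirl. Then \eqref{cns} has a unique regular solution on $(0,\infty)$.
\end{theorem}

It is a special case of a criterion that involves only the swirl.

\begin{theorem}[Conditional regularity]\label{T3}
Let $(n,c,v)$ be a regular solution on $(0,T)$, where $T<\infty$. If
\begin{equation}\label{crit}
\int_0^T\!\!\int_{\R^3}\frac{v_\varphi^2}{r^3}<\infty,
\end{equation}
then $(n,c,v)$ extends to a regular solution on a longer interval.
\end{theorem}

Condition \eqref{crit} is invariant under the Navier--Stokes scaling. The energy estimate bounds the same integral with $r^2$ in place of $r^3$.

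\subsection{Proof of Theorems~\ref{T2} and \ref{T3}}

Condition \eqref{crit} says that $h/r\in L^2(\R^3\times(0,T))$. In Lemma~\ref{l_swirl} we deduce from this and \eqref{est1} that
\begin{equation}\label{gradh}
\nabla h\in L^2(\R^3\times(T/2,T)).
\end{equation}
Hence both terms of the source $g$ in \eqref{Theta} are integrable,
\begin{equation}\label{gL1}
g\in L^1(\R^3\times(T/2,T)).
\end{equation}
Lemma~\ref{l_vort} shows that \eqref{gradh} and \eqref{gL1} imply \eqref{drift} and
\begin{equation}\label{v5}
v\in L^5(\R^3\times(T/2,T)).
\end{equation}
Theorem~\ref{T1} now gives \eqref{est2}. By Lemma~\ref{l_cont}, \eqref{est2} and \eqref{v5} keep the solution bounded in $H^2\times H^3\times H^2$ up to time $T$, so that it can be continued. This proves Theorem~\ref{T3}.

If $v_0$ has no swirl then $v_\varphi=0$ at all times. Thus \eqref{crit} holds for every finite $T$, and Theorem~\ref{T2} follows.\qed

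\begin{remark}[The two scalings]
Equations \eqref{nc} are invariant under a parabolic rescaling that multiplies $n$ by $\lambda^2$, while the fluid equation requires the factor $\lambda^3$. The mass of $n$ and the integral in \eqref{est1} are therefore supercritical for the chemotaxis, but exactly critical for the fluid. This is why we treat the fluid first, through an $L^1$ estimate for $\Gamma$.
\end{remark}

\begin{remark}[What is not proved]
The unknown $\Theta$ is available because the viscosity equals the diffusivity of $n$, and we do not treat other ratios. We also do not remove \eqref{crit}. Doing so would include the regularity problem for the axisymmetric Navier--Stokes equations with swirl, which is the case $n_0=0$.
\end{remark}

Section~\ref{sec_pre} collects inequalities and the entropy estimate. In Section~\ref{sec_psi} we bound $v_r/r$ through the modified stream function. Sections~\ref{sec_energy} and \ref{sec_swirl} contain the estimates for the vorticity and the swirl. Theorem~\ref{T1} is proved in Section~\ref{sec_order}, independently of Sections~\ref{sec_psi}--\ref{sec_swirl}, and the continuation argument is in Section~\ref{sec_reg}.

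\section{Preliminaries}\label{sec_pre}

\subsection{Notation}\label{sec_not}
We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$ and $\|\cdot\|_{p,Q}$ for that of $L^p(Q)$, where $Q$ is a space-time set. Integrals with no domain are over $\R^3$. We set $Q_\rho(x_0,t_0)\coloneqq B_\rho(x_0)\times(t_0-\rho^2,t_0)$ and $Q_\rho\coloneqq Q_\rho(0,0)$. The symbol $A\lec B$ means $A\leq CB$.

We use the following standard facts. Each nonlinear term in \eqref{cns} loses one derivative in $H^2\times H^3\times H^2$. The contraction principle therefore gives a unique local solution, on an interval whose length depends only on the norm of the data in this space. The solution is a smooth function of $t>0$ with values in $H^k$, for every $k$. It satisfies \eqref{max}, $n\geq0$ and $\|n(t)\|_1=\|n_0\|_1$. By uniqueness, axisymmetry and absence of swirl are preserved.

The field $b$ is the average of $v$ and its reflection in a plane containing the axis. Thus $b\in H^k$ and $\|\nabla b\|_2\leq\|\nabla v\|_2$. The formula
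\[
\frac{v_\varphi}r(x)=\int_0^1\lambda\,\omega_z(\lambda x_1,\lambda x_2,x_3)\,\dd\lambda
\]
and its analogues for $\Gamma$ and $v_r/r$ show that these three functions also belong to every $H^k$ for $t>0$. This justifies the integrations by parts below.

\subsection{Inequalities}
Constants in this subsection are absolute. We will use the Hardy inequality and the parabolic Sobolev inequality,
\begin{gather}
\int\frac{|f(x)|^2}{|x-y|^2}\,\dd x\leq4\|\nabla f\|_2^2,\label{hardy}\\
\|f\|_{10/3,\R^3\times I}^2\lec\sup_I\|f\|_2^2+\int_I\|\nabla f\|_2^2 .\label{sob}
\end{gather}

\begin{lemma}[Axisymmetric Hardy inequality]\label{l_hardy}
If $f\in H^1(\R^3)$ is axisymmetric then, for every $y\in\R^3$,
\[
\int\frac{f(x)^2}{|x-y|^2}\,\dd x\lec\Big\|\frac fr\Big\|_2\Big(\|\nabla f\|_2+\Big\|\frac fr\Big\|_2\Big).
\]
\end{lemma}
\begin{proof}
Let $y$ have cylindrical coordinates $(R,0,z_0)$. Where $|x-y|\geq r/2$ the integrand is at most $4f^2/r^2$.

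Elsewhere $2R/3<r<2R$, and $|x-y|^2\gtrsim d^2+R^2\varphi^2$ for $|\varphi|\leq\pi$, where $d$ is the distance from $(r,z)$ to $(R,z_0)$. Hence $\int_{-\pi}^\pi|x-y|^{-2}r\,\dd\varphi\lec1/d$. Let $\tilde f\coloneqq\zeta(r/R)f$, where $\zeta\in C_c^\infty((1/2,3))$ equals $1$ on $[2/3,2]$. The planar identity $\dv(\xi/|\xi|)=1/|\xi|$ gives
\[
\iint\frac{\tilde f^2}d\,\dd r\,\dd z\leq2\|\tilde f\|_{L^2(\dd r\dd z)}\|\nabla\tilde f\|_{L^2(\dd r\dd z)}.
\]
The first norm is $\lec R^{1/2}\|f/r\|_2$ and the second is $\lec R^{-1/2}(\|\nabla f\|_2+\|f/r\|_2)$.
\end{proof}

The next lemma is a standard property of Kato-class potentials.

\begin{lemma}[Form bound]\label{l_form}
Let $P\geq0$ be smooth and bounded, with $\int_{B_\rho(x)}P\leq A\rho^{3/2}$ for all balls. Then, for $f\in H^1$ and $\lambda>0$,
\[
\int Pf^2\lec A\lambda^{-1/2}\big(\|\nabla f\|_2^2+\lambda^2\|f\|_2^2\big).
\]
\end{lemma}
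\begin{proof}
We may assume that $P\not\equiv0$ and $f\in C_c^\infty$. The function $U\coloneqq P*\big(e^{-\lambda|x|}/(4\pi|x|)\big)$ is positive and solves $\lambda^2U-\Delta U=P$. Summing over dyadic shells gives $U\lec A\lambda^{-1/2}$. It remains to note that
\[
\int\frac PUf^2=\lambda^2\|f\|_2^2+\int\nabla U\cdot\nabla\frac{f^2}U\leq\lambda^2\|f\|_2^2+\|\nabla f\|_2^2.\qedhere
\]
\end{proof}

\begin{lemma}[Caloric approximation]\label{l_heat}
If $f,J$ are smooth on $\overline{Q_{1/2}}$ and $\p_tf-\Delta f=\dv J$ then, for $\theta\leq1/4$,
\[
\|f\|_{1,Q_\theta}\lec\theta^5\|f\|_{1,Q_{1/2}}+\|J\|_{1,Q_{1/2}}.
\]
\end{lemma}
\begin{proof}
Let $f_1$ be the heat potential of $\dv(J1_{Q_{1/2}})$. Since $\|\nabla e^{t\Delta}\|_{L^1\to L^1}\lec t^{-1/2}$, we have $\|f_1\|_{1,Q_{1/2}}\lec\|J\|_{1,Q_{1/2}}$. The difference $f-f_1$ is caloric in $Q_{1/2}$, and so $\sup_{Q_{1/4}}|f-f_1|\lec\|f-f_1\|_{1,Q_{1/2}}$.
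\end{proof}

\subsection{Basic estimates}
We use the entropy of \cite{DLM,W1} with both unknowns shifted. A shift of $c$ also appears in \cite{CG}. For $a>0$ and $\delta\in(0,1/4]$ let
\begin{gather*}
s\coloneqq c+\delta,\qquad F_a(n)\coloneqq(a+n)\log\Big(1+\frac na\Big)-n,\qquad e\coloneqq F_a(n)+\frac{|\nabla c|^2}{2s},\\
\cD\coloneqq\frac{|\nabla n|^2}{a+n}+\frac{n|\nabla c|^2}s+\frac{|D^2c|^2}s+\frac{|\nabla c|^4}{s^3}.
\end{gather*}
Note that $F_a''(n)=1/(a+n)$ and $\max(0,n-a)\leq F_a(n)\leq n\log(1+n/a)$.

\begin{lemma}[Entropy inequality]\label{l_ent}
Every smooth solution $n,c\geq0$ of \eqref{nc} satisfies
\begin{equation}\label{ent}
Le+\frac{\cD}{50}\leq\dv\Big[\Big(\frac{3|\nabla c|^2}{25s^2}-nF_a'(n)\Big)\nabla c\Big]+2a|\nabla c|^2+\frac{|\nabla b||\nabla c|^2}s.
\end{equation}
\end{lemma}
\begin{proof}
Let $\ell\coloneqq\log s$. A direct computation gives
\begin{align*}
LF_a(n)&=-\frac{|\nabla n|^2}{a+n}+\frac n{a+n}\nabla n\cdot\nabla c-\dv(nF_a'(n)\nabla c),\\
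L\frac{|\nabla c|^2}{2s}&=-s|D^2\ell|^2-\frac cs\nabla n\cdot\nabla c-\Big(1-\frac c{2s}\Big)\frac{n|\nabla c|^2}s-\frac{\nabla c\cdot(\nabla b)\nabla c}s.
\end{align*}
Since $\delta^2/s^2\leq\min(1,1/(4s))$, Young's inequality bounds the sum of the two cross terms by
\[
\Big(\frac\delta s+\frac a{a+n}\Big)|\nabla n||\nabla c|\leq\frac{|\nabla n|^2}{2(a+n)}+\frac{n|\nabla c|^2}{4s}+2a|\nabla c|^2.
\]
This leaves $\frac12$ of the first term of $\cD$ and at least $\frac14$ of the second.

For the other two terms we argue as in \cite{W1}. The identity
\[
\dv(|\nabla\ell|^2\nabla s)=s|\nabla\ell|^4+s|\nabla\ell|^2\Delta\ell+2s\nabla\ell\cdot D^2\ell\,\nabla\ell
\]
implies that $s|\nabla\ell|^4\leq2\,\dv(|\nabla\ell|^2\nabla s)+16s|D^2\ell|^2$. As $D^2c=s(D^2\ell+\nabla\ell\otimes\nabla\ell)$,
\[
\frac{|D^2c|^2}s+\frac{|\nabla c|^4}{s^3}\leq2s|D^2\ell|^2+3s|\nabla\ell|^4\leq50s|D^2\ell|^2+6\,\dv(|\nabla\ell|^2\nabla s),
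\]
and \eqref{ent} follows.
\end{proof}

We set $q\coloneqq\sqrt{1+n}-1$, so that $4|\nabla q|^2=|\nabla n|^2/(1+n)$.

\begin{lemma}[Global entropy and energy estimate]\label{l_glob}
Let $T<\infty$ and $a=1$. There is $D$, depending only on $T$ and the data and not on $\delta$, such that
\begin{equation}\label{glob}
\sup_{t<T}\int(e+|v|^2)+\int_0^T\!\!\int\big(\cD+|\nabla c|^2+|\nabla v|^2\big)\leq D.
\end{equation}
In particular $\nabla c\in L^\infty(0,T;L^2)$, $\nabla q\in L^2(0,T;L^2)$, and
\begin{equation}\label{ui}
\sup_{t<T}\int(n-K)_+\to0\qquad\text{as }K\to\infty.
\end{equation}
\end{lemma}
\begin{proof}
Testing the equation for $c$ with $c$ gives $2\int_0^T\|\nabla c\|_2^2\leq\|c_0\|_2^2$. By the maximum principle \eqref{max},
\[
\frac{|\nabla b||\nabla c|^2}s\leq\frac{|\nabla c|^4}{100s^3}+25(M+1)|\nabla b|^2.
\]
This makes the transport term quadratic, as in the swirl estimates of \cite[Section~5]{OZ}. Integrating \eqref{ent} we obtain
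\[
\ddt\int e+\frac1{100}\int\cD\leq2\|\nabla c\|_2^2+25(M+1)\|\nabla v\|_2^2.
\]
We have $n\leq3q^2$ where $n\geq3$. Conservation of mass and the Sobolev inequality thus give $\|n\|_3\lec1+\|\nabla q\|_2^2$, and so
\[
\ddt\|v\|_2^2+\|\nabla v\|_2^2\lec\|n\|_{6/5}^2\leq\|n\|_1^{3/2}\|n\|_3^{1/2}\lec1+\|\nabla q\|_2.
\]
We add a large multiple of this inequality to the previous one and absorb $\|\nabla q\|_2$. Since $\int e(0)\leq\|n_0\|_2^2+2\|\nabla\sqrt{c_0}\|_2^2$, we arrive at \eqref{glob}. Finally, \eqref{ui} holds because $F_1(n)/n\to\infty$ as $n\to\infty$.
\end{proof}

\section{Estimates for the modified stream function}\label{sec_psi}

The pointwise bound in the next lemma is due to Shirota and Yanagisawa \cite{SY}. We derive it from the modified stream function $\psi_1$ used in \cite{OZ}. Let
\[
\cH(t)\coloneqq\int\min(|\Gamma|,\Gamma^2).
\]

\begin{lemma}[Control of $v_r/r$]\label{l_psi}
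We have $|v_r/r|\lec|x|^{-2}*|\Gamma|$. Consequently, for every $K\geq1$ and $f\in H^1$,
\begin{equation}\label{Vform}
\int\Big|\frac{v_r}r\Big|f^2\lec\Big(\int_{\{|\Gamma|>K\}}|\Gamma|\Big)\sup_y\int\frac{f(x)^2}{|x-y|^2}\,\dd x+\big(K+\sqrt{K\cH}\big)\|f\|_2^2 .
\end{equation}
The constants are absolute.
\end{lemma}
\begin{proof}
We regard $\Gamma$ and $v_r/r$ as functions on $\R^4\times\R$, radial in the first factor. They are smooth and belong to $L^2(\R^5)$, since $\omega,v\in L^2(\R^3)$. The radial component of $\Delta v=-\curl\omega$ reads $\Delta_{\R^5}(v_r/r)=\p_z\Gamma$. Let $\psi_1$ be the Newtonian potential of $\Gamma$ in $\R^5$. Then $v_r/r+\p_z\psi_1$ is harmonic and lies in $L^2+L^{10/3}$, so it vanishes. Integrating the kernel $|\cdot|^{-4}$ over the angles in $\R^4$ gives, for $x=(r,0,z)$,
\[
\Big|\frac{v_r}r(x)\Big|\lec\int_\R\int_0^\infty\!\!\int_0^\pi\frac{|\Gamma(r',z')|\,r'^3\sin^2\vartheta}{|x-y|^4}\,\dd\vartheta\,\dd r'\,\dd z',
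\]
where $y=(r'\cos\vartheta,r'\sin\vartheta,z')$. Since $r'\sin\vartheta\leq|x-y|$, the first claim follows.

For \eqref{Vform} we split $\Gamma$ at height $K$, and apply Fubini's theorem to the large part. The small part is bounded by $K$ and has $L^2$ norm at most $\sqrt{K\cH}$, while $|x|^{-2}\in L^1+L^2$.
\end{proof}

\section{The energy estimates for $\Gamma$ and $\omega_\varphi$}\label{sec_energy}

The scale-invariant quantities $\|\Gamma\|_1$, $\|\omega_\varphi\|_{3/2}$ and $\|h\|_2$ are familiar from the Navier--Stokes equations, see \cite{GS,LZ}. We truncate the first two, which avoids extra decay assumptions. For $K\geq0$ let
\[
G_K(\xi)\coloneqq\sqrt{1+(|\xi|-K)_+^2}-1 .
\]
This is a convex $C^{1,1}$ function with $|G_K'|\leq1$ and $G_K(\xi)\geq(|\xi|-K-1)_+$.

\begin{lemma}[$L^1$ estimate for $\Theta$]\label{l_L1}
For $0<t_0<t<T$,
\begin{equation}\label{GK}
\int G_K(\Theta(t))\leq\int G_K(\Theta(t_0))+\int_{t_0}^t\|g\|_1 .
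\end{equation}
In particular, with an absolute constant,
\begin{equation}\label{Hbd}
\cH(t)\lec\|\Theta(t_0)\|_2^2+\|n_0\|_1+\int_{t_0}^t\|g\|_1 .
\end{equation}
\end{lemma}
\begin{proof}
We multiply \eqref{Theta} by $G_K'(\Theta)$ and integrate. The diffusion has a favourable sign by convexity, and
\[
\int\frac2r\,\p_rG_K(\Theta)=-4\pi\int_\R G_K(\Theta)\big|_{r=0}\,\dd z\leq0 .
\]
This gives \eqref{GK}. For \eqref{Hbd} we take $K=0$ and note that $\min(|\Gamma|,\Gamma^2)\lec G_0(\Theta)+n$.
\end{proof}

\begin{lemma}[Scale-invariant bound for $v$]\label{l_vort}
Let $T<\infty$. If \eqref{gradh} and \eqref{gL1} hold, then so do \eqref{drift} and \eqref{v5}.
\end{lemma}
\begin{proof}
All estimates are for $t\in[T/2,T)$.

\medskip\noindent\texttt{Step 1.} We show that for every $\varepsilon>0$ there is $C_\varepsilon$ with
\begin{equation}\label{small}
\int\Big|\frac{v_r}r\Big|f^2\leq\varepsilon\|\nabla f\|_2^2+C_\varepsilon\|f\|_2^2\qquad\text{for all }f\in H^1.
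\end{equation}

By \eqref{Hbd} and \eqref{gL1}, $\cH$ is bounded. We pick $t_0\in(T/2,T)$ with $\int_{t_0}^T\|g\|_1\leq\varepsilon$ and set $K_0\coloneqq\|\Theta(t_0)\|_\infty$. Then \eqref{GK} gives $\int(|\Theta|-K_0-1)_+\leq\varepsilon$ for $t\geq t_0$. By \eqref{ui} there is $K_1>0$ with $\int(n-K_1)_+\leq\varepsilon$. For $K\coloneqq2(K_0+K_1+1)$ and $t\geq t_0$ we obtain
\[
\int_{\{|\Gamma|>K\}}|\Gamma|\leq2\int\Big(|\Gamma|-\frac K2\Big)_+\leq4\varepsilon .
\]
Now \eqref{Vform} and \eqref{hardy} give \eqref{small} on $[t_0,T)$, after rescaling $\varepsilon$ by an absolute constant. On $[T/2,t_0]$ the function $v_r/r$ is bounded.

\medskip\noindent\texttt{Step 2.} We prove \eqref{drift}.

The field $w\coloneqq\curl b=\omega_\varphi e_\varphi$ solves
\[
Lw=\frac{v_r}rw+(2h\,\p_zh+\p_rn)e_\varphi .
\]
Let $W\coloneqq\sqrt{1+|w|^2}$ and $Y\coloneqq W^{-1/4}w$. Then $W^{3/2}-1$ is comparable to $|Y|^2$, and
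\[
|\nabla Y|\leq\tfrac54W^{-1/4}|\nabla w|,\qquad W^{-1/2}|w|\leq\min(|Y|,|Y|^{2/3}).
\]
The Hessian of $w\mapsto W^{3/2}$ is at least $\frac34W^{-1/2}$ times the identity. We test the equation with $\frac32W^{-1/2}w$ and use $|\nabla n|=2(1+q)|\nabla q|$ to get
\[
\begin{split}
\ddt\int(W^{3/2}-1)+\frac13\|\nabla Y\|_2^2\leq{}&\frac32\int\Big|\frac{v_r}r\Big||Y|^2+3\|\nabla q\|_2\|Y\|_2\\
&+3\big(\|q\|_6\|\nabla q\|_2+\|h\|_6\|\nabla h\|_2\big)\|Y\|_2^{2/3}.
\end{split}
\]
By \eqref{small} and the Sobolev inequality, the right-hand side is at most
\[
\frac16\|\nabla Y\|_2^2+C\big(1+\|\nabla q\|_2^2+\|\nabla h\|_2^2\big)\big(1+\|Y\|_2^2\big).
\]
Gr\"onwall's inequality, \eqref{glob} and \eqref{gradh} give $Y\in L^\infty_tL^2_x\cap L^2_tH^1_x$. Since $|w|^{5/2}\lec|Y|^2+|Y|^{10/3}$, \eqref{sob} shows that $w\in L^{5/2}_{t,x}$. The Calder\'on--Zygmund inequality then gives $\nabla b\in L^{5/2}_{t,x}$.

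Moreover $w$ is bounded in $L^{3/2}+L^2$, so $b$ is bounded in $L^3+L^6$ by the Biot--Savart law. As $b$ is also bounded in $L^2$, it is bounded in $L^3$. Hence
\[
\|b\|_5^5\leq\|b\|_3^{5/2}\|b\|_{15}^{5/2}\lec\|\nabla b\|_{5/2}^{5/2},
\]
which proves \eqref{drift}.

\medskip\noindent\texttt{Step 3.} We prove \eqref{v5}.

Testing \eqref{vphi} with $|v_\varphi|v_\varphi$ gives
\[
\frac13\ddt\|v_\varphi\|_3^3+\frac89\big\|\nabla|v_\varphi|^{3/2}\big\|_2^2\leq\int\Big|\frac{v_r}r\Big||v_\varphi|^3 .
\]
By \eqref{small}, Gr\"onwall's inequality and \eqref{sob}, $|v_\varphi|^{3/2}\in L^{10/3}_{t,x}$. Thus $v_\varphi\in L^5_{t,x}$.
\end{proof}

\section{Estimates for the swirl}\label{sec_swirl}

This section is not needed when $v_\varphi=0$.

\begin{lemma}\label{l_swirl}
Let $T<\infty$. Then \eqref{crit} and \eqref{est1} imply \eqref{gradh}.
\end{lemma}
\begin{proof}
By \eqref{vphi},
\[
Lh-\frac1r\p_rh+\frac{3h}{4r^2}=-\frac32\frac{v_r}rh .
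\]
We test with $h$. Since $h^2=O(r)$ near the axis, no boundary terms appear, and
\begin{equation}\label{hen}
\frac12\ddt\|h\|_2^2+\|\nabla h\|_2^2\leq\frac32\int\Big|\frac{v_r}r\Big|h^2 .
\end{equation}
For $t_0\in(T/2,T)$, to be chosen, let
\[
A^2\coloneqq\int_{t_0}^T\Big\|\frac hr\Big\|_2^2,\qquad S(t)^2\coloneqq\int_{t_0}^t\|\nabla h\|_2^2 .
\]
Below, $C_1$ and $C_2$ are absolute, while $C$ may depend on $t_0$ and the solution but not on $t$. By \eqref{Hbd}, \eqref{est1} and the Cauchy--Schwarz inequality,
\[
\sup_{[t_0,t]}\cH\leq C+C_1AS(t).
\]
By \eqref{Vform} with $K=1$ and Lemma~\ref{l_hardy}, the right-hand side of \eqref{hen} is at most
\[
C_2\cH\Big\|\frac hr\Big\|_2\Big(\|\nabla h\|_2+\Big\|\frac hr\Big\|_2\Big)+C_2\big(1+\sqrt{\cH}\big)\|h\|_2^2 .
\]
Here $\|h\|_2^2\leq\|v\|_2\|\nabla v\|_2$ is integrable in time by \eqref{glob}. Integrating \eqref{hen} we find
\[
S^2\leq C_2(C+C_1AS)(AS+A^2)+C\big(1+S^{1/2}\big).
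\]
By \eqref{crit} we can fix $t_0$ so that $C_1C_2A^2\leq1/2$. Then $S^2\leq C(1+S)$, and so $S$ is bounded on $[t_0,T)$. On $[T/2,t_0]$ the solution is smooth.
\end{proof}

\section{Order reduction estimates}\label{sec_order}

We now prove Theorem~\ref{T1}, beginning with \eqref{est1}.

\begin{lemma}[Order reduction for $\dv(n\nabla c)$]\label{l_est1}
Estimate \eqref{est1} holds.
\end{lemma}
\begin{proof}
We use \eqref{glob}, with $a=1$. By \eqref{max},
\[
|\nabla n||\nabla c|+n|\nabla c|^2\lec\cD+|\nabla c|^2,
\]
so both terms on the left are integrable on $\R^3\times(0,T)$. By \eqref{nc},
\[
\ddt\int nc+\int n^2c=\int n|\nabla c|^2-2\int\nabla n\cdot\nabla c,
\]
and so $n^2c$ is integrable too. Finally $n|\Delta c|\leq n^2s+|D^2c|^2/s$, which gives, for $t<T$,
\[
\int_0^t\!\!\int n|\Delta c|\leq\int_0^T\!\!\int n^2c+\delta\int_0^t\|n\|_2^2+D .
\]
We let $\delta\to0$ and then $t\to T$.
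\end{proof}

We turn to \eqref{est2} and assume \eqref{drift}. For $t_1\in(T/2,T)$ let
\[
\eta\coloneqq\|b\|_{5,\R^3\times(t_1,T)}+\|\nabla b\|_{5/2,\R^3\times(t_1,T)} .
\]
This tends to $0$ as $t_1\to T$, and we assume that $\eta\leq1$. All cylinders below lie in $\R^3\times(t_1,T)$ and have top time $t_0<T$. Given a centre $(x_0,t_0)$, we set
\[
\gamma(\rho)\coloneqq\rho^{-4}\int_{Q_\rho(x_0,t_0)}|\nabla c|,\qquad X(\rho)\coloneqq\rho^{-3}\int_{Q_\rho(x_0,t_0)}n+\gamma(\rho)^2 .
\]
The rescaling $(n,c,b)\mapsto(\rho^2n,c,\rho b)(x_0+\rho x,t_0+\rho^2t)$ preserves \eqref{nc}, $M$ and $\eta$, and it turns $\gamma(\rho)$, $X(\rho)$ into $\gamma(1)$, $X(1)$. In the next three lemmas the constants depend only on $M$, unless stated otherwise.

\begin{lemma}[Order reduction for $\nabla c$]\label{l_count}
We have
\begin{equation}\label{cacc}
\rho^{-3}\int_{Q_\rho(x_0,t_0)}|\nabla c|^2\lec1 .
\end{equation}
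Moreover, let $\theta\in(0,1/4]$, $\gamma_0>0$ and $\rho_j\coloneqq\theta^j\rho_0$. Then, for every $k\geq1$,
\begin{equation}\label{count}
\#\{0\leq j<k\colon\gamma(\rho_j)>\gamma_0\}\leq C(M,\theta,\gamma_0)\,k^{3/5}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\rho\leq R$, and let
\[
\tau\coloneqq t_0+\rho^2-t,\qquad\cG\coloneqq(4\pi\tau)^{-3/2}e^{-|x-x_0|^2/(4\tau)} .
\]
Since $L(c^2)\leq-2|\nabla c|^2$ and $\p_t\cG+\Delta\cG=0$, \eqref{max} gives
\[
\ddt\int c^2\cG+\int|\nabla c|^2\cG\leq M^2\int|b|^2\cG\lec\|b\|_5^2\,\tau^{-3/5}.
\]
Integrating and using H\"older's inequality in time, we obtain
\begin{equation}\label{wiener}
\int_{t_0-R^2}^{t_0}\int|\nabla c|^2\cG\lec1+\Big(\log\Big(1+\frac{R^2}{\rho^2}\Big)\Big)^{3/5}.
\end{equation}
The choice $R=\rho$ gives \eqref{cacc}.

Next, for $\sigma\in(0,1)$ let $P_j\coloneqq B_{\rho_j}(x_0)\times(t_0-\rho_j^2,t_0-\sigma\rho_j^2)$. By the Cauchy--Schwarz inequality and \eqref{cacc},
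\[
\gamma(\rho_j)\leq C\Big(\rho_j^{-3}\int_{P_j}|\nabla c|^2\Big)^{1/2}+C\sigma^{1/2}.
\]
We fix $\sigma$ so that the last term is at most $\gamma_0/2$. Then every $j$ counted in \eqref{count} satisfies $\rho_j^{-3}\int_{P_j}|\nabla c|^2\gtrsim\gamma_0^2$.

We take $R=\rho_0$ and $\rho=\rho_k$ in \eqref{wiener}. For $j<k$ we have $\sigma\rho_j^2\leq\tau\leq2\rho_j^2$ on $P_j$, and so $\rho_j^{-3}\leq C_\sigma\cG$ there. The numbers $\rho_j^{-3}$ grow geometrically, hence $\sum_{j<k}\rho_j^{-3}1_{P_j}\leq2C_\sigma\cG$. Thus \eqref{count} follows from \eqref{wiener}.
\end{proof}

\begin{lemma}[Order reduction for $n\nabla c$]\label{l_loc}
There is $\eta_1=\eta_1(M)>0$ with the following property. If $\eta\leq\eta_1$ then, after rescaling to $Q_1$ and writing $X\coloneqq X(1)$, $\gamma\coloneqq\gamma(1)$,
\begin{gather}
\sup_{-1/4\leq t\leq0}\int_{B_{1/2}}|\nabla c|^2+\int_{Q_{1/2}}n|\nabla c|^2+\|n\|_{5/3,Q_{1/2}}\lec X,\label{loc}\\
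\int_{Q_{1/2}}n|\nabla c|\lec\gamma^{1/4}X.\label{flux}
\end{gather}
\end{lemma}
\begin{proof}
We may assume that $X>0$. We apply \eqref{ent} with $a\coloneqq X$ and $\delta\coloneqq1/4$, so that $s$ is comparable to $1$. Let $0\leq\zeta\leq1$ be smooth, equal to $1$ on $Q_{1/2}$ and to $0$ near the parabolic boundary of $Q_1$. We set $\phi\coloneqq\zeta^{14}$ and
\[
E\coloneqq a+\sup_{-1<t\leq0}\int_{B_1}(n+|\nabla c|^2)\phi+\int_{Q_1}\big(\cD\phi+|\nabla c|^2\zeta^{12}\big)<\infty .
\]

\medskip\noindent\texttt{Step 1.} We show that $E\lec a$, and deduce \eqref{loc}.

Applying \eqref{sob} to $\zeta^7\sqrt{a+n}$ and to $\zeta^7\nabla c$, and using $\int_{Q_1}n\leq a$, we get
\begin{equation}\label{E53}
\|\phi n\|_{5/3,Q_1}+\big\|\phi|\nabla c|^2\big\|_{5/3,Q_1}\lec E.
\end{equation}
We now test \eqref{ent} with $\phi$. The divergence term contributes at most
\[
\begin{split}
C\int_{Q_1}&\Big(|\nabla c|^3+n\log\Big(1+\frac na\Big)|\nabla c|\Big)\zeta^{13}\\
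&\leq\frac1{100}\int_{Q_1}\cD\phi+C\int_{Q_1}\Big(|\nabla c|^2+n\log^2\Big(1+\frac na\Big)\Big)\zeta^{12},
\end{split}
\]
where both sides may also be restricted to $\{t<t'\}$. The term $2a|\nabla c|^2$ contributes at most $Ca$, by \eqref{cacc}. The last term of \eqref{ent} contributes at most $C\eta E$, by \eqref{E53}. The remaining terms are bounded by $C\int_{Q_1}(1+|b|)\,e\,\zeta^{12}$.

Next we use that $n\leq F_a(n)+a$, that
\[
F_a(n)+n\log^2\Big(1+\frac na\Big)\lec a^{-1/10}n^{11/10},
\]
and that $\|1+|b|\|_{5,Q_1}\lec1$. This gives
\[
E\lec a+\eta E+a^{-1/10}\big\|\zeta^{12}n^{11/10}\big\|_{5/4,Q_1}+\big\|\zeta^{12}|\nabla c|^2\big\|_{5/4,Q_1}.
\]
By H\"older's inequality and \eqref{E53},
\begin{align*}
\int_{Q_1}\zeta^{15}n^{11/8}&\leq\int_{Q_1}n^{7/16}(\phi n)^{15/16}\lec a^{7/16}E^{15/16},\\
\int_{Q_1}\zeta^{15}|\nabla c|^{5/2}&=\int_{Q_1}|\nabla c|^{5/14}(\phi|\nabla c|^2)^{15/14}\lec\gamma^{5/14}E^{15/14}.
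\end{align*}
Since $\gamma^2\leq a$, we conclude that
\[
E\lec a+\eta E+a^{1/4}E^{3/4}+a^{1/7}E^{6/7}.
\]
For small $\eta_1$, Young's inequality gives $E\lec a$. Together with \eqref{E53}, this proves \eqref{loc}.

\medskip\noindent\texttt{Step 2.} We show \eqref{flux}.

We may assume that $\gamma>0$. For $K>0$, \eqref{loc} gives
\[
\int_{Q_{1/2}\cap\{n>KX\}}n\leq(KX)^{-2/3}\|n\|_{5/3,Q_{1/2}}^{5/3}\lec K^{-2/3}X.
\]
Therefore
\[
\int_{Q_{1/2}}n|\nabla c|\leq KX\gamma+\Big(\int_{Q_{1/2}}n|\nabla c|^2\Big)^{1/2}\Big(\int_{Q_{1/2}\cap\{n>KX\}}n\Big)^{1/2}\lec\big(K\gamma+K^{-1/3}\big)X,
\]
and we take $K\coloneqq\gamma^{-3/4}$.
\end{proof}

The next lemma is a decay estimate in the spirit of \cite{CKN}. Thanks to \eqref{flux}, it requires no smallness of $X$.

\begin{lemma}[Decay on flat scales]\label{l_decay}
There are $\theta\in(0,1/4]$, $\eta_0\in(0,\eta_1]$ and $\gamma_0>0$, depending only on $M$, such that $\eta\leq\eta_0$ and $\gamma(\rho)\leq\gamma_0$ imply $X(\theta\rho)\leq\theta X(\rho)$.
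\end{lemma}
\begin{proof}
We rescale to $\rho=1$, and assume that $\eta\leq\eta_1$, $\gamma\leq1$. We apply Lemma~\ref{l_heat} to
\[
\p_tn-\Delta n=-\dv(n\nabla c+nb).
\]
By \eqref{loc} we have $\|nb\|_{1,Q_{1/2}}\lec\eta X$. Combining this with \eqref{flux},
\begin{equation}\label{ndec}
\theta^{-3}\int_{Q_\theta}n\lec\big(\theta^2+\theta^{-3}(\gamma^{1/4}+\eta)\big)X.
\end{equation}
We next apply Lemma~\ref{l_heat} to
\[
(\p_t-\Delta)\p_ic=-\p_i(nc+b\cdot\nabla c).
\]
By \eqref{max} and \eqref{loc}, $\|nc+b\cdot\nabla c\|_{1,Q_{1/2}}\lec X+\eta X^{1/2}$, and so
\[
\gamma(\theta)\lec(\theta+\theta^{-4}\eta)X^{1/2}+\theta^{-4}X.
\]
We multiply this by $\gamma(\theta)$. In the first term on the right we use Young's inequality, and in the second the trivial bound $\gamma(\theta)\leq\theta^{-4}\gamma$. This gives
\[
\gamma(\theta)^2\lec\big(\theta^2+\theta^{-8}(\eta^2+\gamma)\big)X.
\]
Adding \eqref{ndec},
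\[
X(\theta)\leq C_*\big(\theta^2+\theta^{-8}(\eta+\gamma^{1/4})\big)X,\qquad C_*=C_*(M).
\]
We choose first $\theta$ with $C_*\theta\leq1/2$, and then $\eta_0,\gamma_0$ with $C_*\theta^{-8}(\eta_0+\gamma_0^{1/4})\leq\theta/2$.
\end{proof}

\begin{proof}[Proof of \eqref{est2}]
We fix $t_1$ so that $\eta\leq\eta_0$, and set $\rho_0^2\coloneqq(T-t_1)/2$, $t_*\coloneqq t_1+\rho_0^2$. Let $x_0\in\R^3$, $t_0\in[t_*,T)$ and $\rho_j\coloneqq\theta^j\rho_0$. Conservation of mass and \eqref{cacc} bound $X(\rho_0)$ independently of $(x_0,t_0)$.

If $\gamma(\rho_j)\leq\gamma_0$ then $X(\rho_{j+1})\leq\theta X(\rho_j)$ by Lemma~\ref{l_decay}. For the other $j$ we use the trivial bound $X(\rho_{j+1})\leq\theta^{-8}X(\rho_j)$. By \eqref{count},
\[
X(\rho_k)\leq\theta^{k-9Ck^{3/5}}X(\rho_0)\leq C'\theta^{k/2},
\]
where $C'$ does not depend on $k$, $x_0$ or $t_0$. Scaling \eqref{loc} back, we obtain
\[
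\int_{B_{\rho_k/2}(x_0)}|\nabla c(t_0)|^2\lec\rho_kX(\rho_k)\leq C''\rho_k^{3/2}.
\]
This proves \eqref{est2} for $\rho\leq\rho_0/2$. For larger $\rho$ it follows from the bound on $\|\nabla c\|_2$ in Lemma~\ref{l_glob}.
\end{proof}

\section{Global estimate for regular solutions}\label{sec_reg}

\begin{lemma}\label{l_cont}
Let $T<\infty$. If \eqref{est2} and \eqref{v5} hold, then
\[
Z\coloneqq\|n\|_{H^2}^2+\|c\|_{H^3}^2+\|v\|_{H^2}^2
\]
is bounded on $[t_*,T)$, where we may take $t_*\geq T/2$.
\end{lemma}
\begin{proof}
Testing the equation for $n$ with $6n^5$ gives
\[
\ddt\|n^3\|_2^2+\frac53\|\nabla(n^3)\|_2^2\leq15\int|\nabla c|^2(n^3)^2 .
\]
By \eqref{est2}, Lemma~\ref{l_form} applies with $P=|\nabla c(t)|^2$, uniformly in $t$. Taking $\lambda$ large, we see that $\|n\|_6$ is bounded, and hence so is $\|n\|_2$. The usual enstrophy estimate,
\[
\ddt\|\nabla v\|_2^2\lec\|v\|_5^5\|\nabla v\|_2^2+\|n\|_2^2,
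\]
and \eqref{v5} then bound $\|\nabla v\|_2$ and $\|v\|_6$.

Let $B\coloneqq\|n\|_\infty+\|\nabla c\|_\infty+\|v\|_\infty$. We apply Duhamel's formula to the equations for $n$, $\nabla c$ and $v$. We have $\|e^{t\Delta}\|_{L^6\to L^\infty}\lec t^{-1/4}$ and $\|\nabla e^{t\Delta}\|_{L^6\to L^\infty}\lec t^{-3/4}$, and the Leray projection is bounded on $L^6$. Therefore
\[
B(t)\lec B(t_*)+\int_{t_*}^t(t-t')^{-3/4}\big(\|n\|_6+\|v\|_6\big)(1+B)\,\dd t',
\]
and $B$ is bounded by the singular Gr\"onwall inequality.

Finally, the energy method and the product estimate
\[
\|f_1f_2\|_{H^2}\lec\|f_1\|_\infty\|f_2\|_{H^2}+\|f_2\|_\infty\|f_1\|_{H^2}
\]
give
\[
\ddt Z\lec Z+\big\|(n\nabla c,\ nv,\ v\cdot\nabla c,\ nc,\ v\otimes v)\big\|_{H^2}^2\lec(1+M^2+B^2)Z .
\]
Thus $Z$ is bounded on $[t_*,T)$.
\end{proof}

\end{document}
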